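\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ui}{\imath}
\newcommand{\OO}{\Omega}
\newcommand{\core}{\operatorname{core}}

\title{\bf A short proof of the extension theorems\\ for speared and hinged domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghiloni and Stoppato proved two extension theorems for quaternionic slice regular
functions on domains that need not be symmetric: a semi-global one on speared domains
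and a global one on hinged domains. This note gives a short, self-contained proof of
both, in their full generality. The only results quoted are the identity principle and
the Schwarz reflection principle in one complex variable. The proof rests on a single
linear isomorphism, attached to a pair of slices. Its inverse produces local holomorphic
functions inducing the given slice regular function, and its injectivity glues them.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the main results of~\cite{GhS}. They
concern the slice regular functions of Gentili and Struppa~\cite{GeStr} (see
Definition~\ref{def:regular}).

A slice regular function on a slice domain need not extend to the symmetric completion of
that domain, as Dou and Ren showed in~\cite{DR}. Gentili and Stoppato~\cite{GeSto} then
proved that it extends locally, and that it extends globally if the slice domain is
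simple. Ghiloni and Stoppato strengthened both results. Their Semi-global Extension
Theorem~\cite[Theorem 4.11]{GhS} holds on \emph{speared} domains (see
Definition~\ref{def:speared}) and their Global Extension
Theorem~\cite[Theorem 5.12]{GhS} holds on \emph{hinged} domains (see
Definition~\ref{def:hingeddomain}). These are Theorems~\ref{thm:semiglobal}
and~\ref{thm:global} below.

The original proof, which is the only one we know of, attaches to a function $f$ a stem
function $F^{J,K}$ for each pair of distinct imaginary units. It compares these stem
functions first on balls with real centers, by power series, then on symmetric slice
domains, then on the core of the domain, and then along paths leaving the core. A family
$\{F^J\}$ is obtained in the limit $K\to J$, and further lemmas compare its members along
spheres and along chains.

Here, those successive comparisons are replaced by one argument, the proof of
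Theorem~\ref{thm:family}. We build a holomorphic function from two slices and test it
directly against $f$ in every nearby slice, starting from the real axis. Two functions
built in this way around the same slice agree by linear algebra, even on the parts of
their overlap that do not reach the real axis. So they glue at once, and the resulting germs
are locally constant along spheres by construction. Hinged points are then handled by a
short induction. We need no power series, no previously known representation formula and
no limit in $K$. As a small bonus, the set where the semi-global extension is shown to
agree with $f$ is explicit and independent of $f$.

Several ingredients come from earlier work. Recovering a function from two slices goes back
to Colombo, Gentili, Sabadini and Struppa~\cite{CGSS}; Dou, Ren and Sabadini~\cite{DRS}
write this as the inversion of a $2\times2$ matrix and prove a representation formula along
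paths issuing from the real axis. Thickening such a path, choosing a second slice nearby and
applying the identity principle is the method of~\cite[Theorem 3.2]{GeSto}. These are the
closest precedents of the first half of the proof of Theorem~\ref{thm:family}. Stem
functions are used as in~\cite{GP}. The family $\{F^J\}$, the relation of being hinged and
the idea of continuing an equality along shadowing paths belong to~\cite{GhS}. An invariance
result comparable to Theorem~\ref{thm:hinged} appears in~\cite{DRZY} for octonionic slice
Fueter-regular functions, where local stem functions exist by definition. Our contribution is
the shorter route; no theorem from these papers is assumed.

Section~\ref{sec:prelim} fixes the notation, proves the linear isomorphism and recalls how
stem functions induce slice regular functions.

Section~\ref{sec:speared} constructs the family $\{F^J\}$ on a speared open set and derives
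the semi-global results.

Section~\ref{sec:hinged} shows that hinged points carry the same germ and derives the global
results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quaternions and pairs of slices}

Let $\hh$ be the algebra of quaternions and let $\s:=\{I\in\hh : I^2=-1\}$, a $2$-sphere.
We regard $\hh_\cc:=\hh+\ui\hh$ as a vector space over $\cc:=\rr+\ui\rr$, with conjugation
$\overline{a+\ui b}:=a-\ui b$. A real basis of $\hh$ identifies $\hh_\cc$ with $\cc^4$ and
$\hh$ with $\rr^4$. The closed and open upper half-planes of $\cc$ are denoted by
$\cc^\geqslant$ and $\cc^>$.

For $I\in\s$, let $(\hh,I)$ be the complex vector space obtained by letting $\ui$ act on
$\hh$ as left multiplication by $I$. The map
\[\phi_I:\hh_\cc\to(\hh,I),\qquad a+\ui b\mapsto a+Ib\]
is complex linear and fixes each point of $\hh$. We abbreviate $z_I:=\phi_I(z)$ for
$z\in\cc$, and $\gamma_I:=\phi_I\circ\gamma$ for a path $\gamma:[0,1]\to\cc$.

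Each quaternion is $x=z_I$ for some $I\in\s$ and a unique $z=:\pi(x)\in\cc^\geqslant$. The
map $\pi$ is continuous, and $(z,I)\mapsto z_I$ is a homeomorphism from $\cc^>\times\s$ onto
$\hh\setminus\rr$. We write $\s_x:=\pi^{-1}(\pi(x))$. The \emph{symmetric completion} of
$T\subseteq\hh$ is $\widetilde T:=\pi^{-1}(\pi(T))$, and $T$ is \emph{symmetric} if
$T=\widetilde T$.

\begin{lemma}\label{lem:iso}
If $J,K\in\s$ are distinct, then $(\phi_J,\phi_K):\hh_\cc\to(\hh,J)\times(\hh,K)$ is a
complex linear isomorphism.
\end{lemma}

\begin{proof}
Both spaces have complex dimension $4$. If $a+Jb=0=a+Kb$, then $(J-K)b=0$, so $b=0$ and
$a=0$.
\end{proof}

\subsection{Slice regular functions and stem functions}

\begin{definition}\label{def:regular}
A function $f:U\to\hh$ on an open set $U\subseteq\hh$ is \emph{slice regular} if, for every
$I\in\s$, the map $z\mapsto f(z_I)$ is holomorphic from $\{z\in\cc : z_I\in U\}$ to
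$(\hh,I)$.
\end{definition}

We will use the classical \emph{identity principle}: two holomorphic maps from a connected
open set $V\subseteq\cc$ to a finite-dimensional complex vector space are equal if they agree
on a nonempty open subset of $V$ or of $V\cap\rr$. The other classical tool is the following.

\begin{remark}\label{rmk:induce}
Let $E$ be relatively open in $\cc^\geqslant$. Let $F:E\to\hh_\cc$ be continuous, holomorphic
in $E\setminus\rr$ and $\hh$-valued on $E\cap\rr$. By the Schwarz reflection principle in each
coordinate, the rule $F(\bar z)=\overline{F(z)}$ extends $F$ to a holomorphic function on the
open set $D:=E\cup\{\bar z:z\in E\}$, called a \emph{holomorphic stem function}. The formula
\[\I(F)(z_I):=\phi_I(F(z))\qquad(z\in D,\ I\in\s)\]
defines a function on the open set $\pi^{-1}(E)$, because its right-hand side is unchanged by
$(z,I)\mapsto(\bar z,-I)$ and does not depend on $I$ when $z$ is real. Since each $\phi_I$ is
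complex linear, $\I(F)$ is slice regular.
\end{remark}

\section{Speared domains and semi-global extension}\label{sec:speared}

\subsection{Speared open sets}

\begin{definition}\label{def:speared}
A \emph{spear} is a path $\gamma_J$, where $J\in\s$ and $\gamma$ is a path in $\cc^\geqslant$
with $\gamma(0)\in\rr$. Its \emph{tip} is $\gamma_J(1)$. For an open set $U\subseteq\hh$, let
$U^\star$ be the set of tips of the spears contained in $U$. We call $U$ \emph{speared} if
$U^\star=U$, and a \emph{speared domain} if it is also nonempty and connected. The union of all
symmetric speared open subsets of $U$ is denoted by $\core(U)$.
\end{definition}

As half-planes are locally path-connected, $U$ is speared exactly when every connected
component of every half-slice $U\cap\phi_J(\cc^\geqslant)$ meets $\rr$. This is the wording
of~\cite[Definition 4.1]{GhS}.

\begin{lemma}\label{lem:spear}
Let $U\subseteq\hh$ be open.
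\begin{enumerate}
\item If $\gamma_J$ is a spear in $U$, there are a connected open set $V\subseteq\cc$
containing $\gamma([0,1])$ and an open set $C\subseteq\s$ containing $J$ such that $z_I\in U$
for all $(z,I)\in V\times C$.
\item $U^\star$ is the largest speared open subset of $U$.
\item Two slice regular functions on $U$ that agree on $U\cap\rr$ agree on $U^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The set $\{(z,I):z_I\in U\}$ is open in $\cc\times\s$ and contains the compact set
$\gamma([0,1])\times\{J\}$. Take for $V$ and $C$ the $\varepsilon$-neighborhoods of
$\gamma([0,1])$ and of $J$, with $\varepsilon$ small.
\item Let $x\in U^\star$. If $x$ is real, a small ball centered at $x$ consists of tips of
straight spears in $U$. Otherwise, write $x=\gamma_J(1)$, take $V,C$ as above and choose an
open disk $\Delta\subseteq V\cap\cc^>$ centered at $\gamma(1)$. Prolonging $\gamma$ by a segment
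in $\Delta$ shows that the open set $\{z_I:z\in\Delta,\,I\in C\}$ lies in $U^\star$. Thus,
$U^\star$ is open. It is speared because initial arcs of spears are spears, and it clearly
contains every speared open subset of $U$.
\item Given a spear $\gamma_J$ in $U$, apply the identity principle to the two functions
composed with $\phi_J$, on the set $V$ of point 1.\qedhere
\end{enumerate}
\end{proof}

\subsection{The holomorphic stem family}

\begin{assumption}
For the rest of the paper, $\OO\subseteq\hh$ is a speared open set and $f:\OO\to\hh$ is slice
regular. For $J\in\s$, we put
\[E^J:=\{z\in\cc^\geqslant : z_J\in\OO\},\qquad \OO_J^\geqslant:=\phi_J(E^J),\qquad
\OO^J:=\pi^{-1}(E^J)\,.\]
\end{assumption}

Each $E^J$ is relatively open in $\cc^\geqslant$. Each $z\in E^J$ is the endpoint of a path
$\gamma$ in $E^J$ starting on $\rr$ (a constant path, if $z$ is real). Then $\gamma_I$ is a
spear in $\OO^J$ for all $I\in\s$. Hence the open sets $\OO^J$ and
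$\widetilde\OO=\bigcup_J\OO^J$ are speared.

The next theorem is the main step.

\begin{theorem}\label{thm:family}
There is a family $\{F^J\}_{J\in\s}$ of holomorphic $\hh_\cc$-valued functions, with $F^J$
defined on an open neighborhood of $E^J$ in $\cc$, such that for all $J\in\s$ and $z\in E^J$:
\begin{enumerate}
\item $f(z_J)=\phi_J(F^J(z))$, and $F^J(z)=f(z)$ if $z$ is real;
\item $F^I$ and $F^J$ have the same germ at $z$ for all $I\in\s$ close enough to $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $(V,C,G)$ a \emph{patch} if $V\subseteq\cc$ and $C\subseteq\s$ are nonempty open sets,
$G:V\to\hh_\cc$ is holomorphic,
\begin{equation}\label{eq:patch}
w_I\in\OO\quad\text{and}\quad f(w_I)=\phi_I(G(w))\qquad\text{for all }(w,I)\in V\times C\,,
\end{equation}
and $G=f$ on $V\cap\rr$.

\emph{Patches exist.} Given $z\in E^J$, choose a spear $\gamma_J$ in $\OO$ with $\gamma(1)=z$
and take $V,C$ from point 1 of Lemma~\ref{lem:spear}. Pick $K\in C\setminus\{J\}$. By
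Lemma~\ref{lem:iso}, the formula
\[G(w):=(\phi_J,\phi_K)^{-1}\big(f(w_J),f(w_K)\big)\]
defines a holomorphic function on $V$. It equals $f$ on $V\cap\rr$, since $\phi_J$ and $\phi_K$
fix $\hh$ pointwise. For each $I\in C$, the maps $w\mapsto f(w_I)$ and $\phi_I\circ G$ are
therefore holomorphic from $V$ to $(\hh,I)$ and agree on $V\cap\rr$, which contains
$\gamma(0)$. By the identity principle, they agree on $V$. So $(V,C,G)$ is a patch with
$(z,J)\in V\times C$.

\emph{Patches glue.} Let $(V,C,G)$ and $(V',C',G')$ be patches with $J\in C\cap C'$. The open
set $C\cap C'$ contains some $K\neq J$. By~\eqref{eq:patch}, $G$ and $G'$ have the same
composition with $(\phi_J,\phi_K)$ on $V\cap V'$. By Lemma~\ref{lem:iso}, $G=G'$ on $V\cap V'$.

We may thus define $F^J$ as the union of the functions $G$ over all patches $(V,C,G)$ with
$J\in C$. If $(z,J)\in V\times C$, then $F^I=G$ on $V$ for every $I\in C$. Both properties
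follow.
\end{proof}

\subsection{Semi-global extension and representation}

By property 1, Remark~\ref{rmk:induce} applies to the restriction of $F^J$ to $E^J$. It gives
a slice regular function
\[f^J:=\I\big(F^J|_{E^J}\big):\OO^J\to\hh\]
that equals $f$ on $\OO\cap\rr=\OO^J\cap\rr$. Since $\OO^J$ is speared, point 3 of
Lemma~\ref{lem:spear} shows that no other slice regular function on $\OO^J$ does so. In
particular, $f^J$ is the function denoted by the same symbol in~\cite[Definition 4.9]{GhS}.

\begin{theorem}[Semi-global extension]\label{thm:semiglobal}
Let $f$ be slice regular on a speared open set $\OO$ and let $J_0\in\s$. Then $f=f^{J_0}$ on
the speared open set $\Lambda:=(\OO\cap\OO^{J_0})^\star$, which satisfies
\[\core(\OO)\cup\OO_{J_0}^\geqslant\subseteq\Lambda\subseteq\OO\cap\OO^{J_0}\,.\]
Each connected component of $\Lambda$ is a speared domain.
\end{theorem}

\begin{proof}
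By Lemma~\ref{lem:spear}, $\Lambda$ is a speared open set on which $f=f^{J_0}$. Its components
are speared because spears are connected. The set $\OO\cap\OO^{J_0}$ contains
$\OO_{J_0}^\geqslant$ and every symmetric subset of $\OO$. Each point of
$\OO_{J_0}^\geqslant$ or of $\core(\OO)$ is the tip of a spear within that same set, so it
belongs to $\Lambda$.
\end{proof}

We also recover~\cite[Corollary 4.14]{GhS}.

\begin{corollary}[Semi-global representation formula]\label{cor:semiglobal}
Let $z\in\cc^\geqslant$ and $I,J,K\in\s$, with $J\neq K$. If $z_I,z_J,z_K\in\Lambda$, then
\begin{equation}\label{eq:rep}
f(z_I)=(J-K)^{-1}\big[Jf(z_J)-Kf(z_K)\big]+I(J-K)^{-1}\big[f(z_J)-f(z_K)\big]\,.
\end{equation}
\end{corollary}

\begin{proof}
Write $F^{J_0}(z)=a+\ui b$, so that $f(z_L)=a+Lb$ for $L=I,J,K$. The two square brackets equal
$(J-K)a$ and $(J-K)b$.
\end{proof}

\section{Hinged points and global extension}\label{sec:hinged}

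\subsection{Hinged points}

We recall the relations introduced in~\cite[Definitions 5.2 and 5.5]{GhS}.

\begin{definition}\label{def:hinged}
Let $x,y,x',y'\in\OO$. The pair $(x',y')$ \emph{shadows} $(x,y)$ if, for some $J,K\in\s$ and
some path $\gamma$ in $E^J\cap E^K$, the path $\gamma_J$ goes from $x$ to $y$ and $\gamma_K$
goes from $x'$ to $y'$. The point $x'$ is \emph{strongly hinged} to $x$ if $(x',y)$ shadows
$(x,y)$ for some real $y$.

Consider a sequence $x_0,\ldots,x_t$ in $\OO$, with $t\geq0$, and call the passage from $x_s$
to $x_{s+1}$ \emph{step} $s$.
\begin{itemize}
\item Step $s$ is \emph{simple} if $x_{s+1}$ is strongly hinged to $x_s$, or if $x_s$ and
$x_{s+1}$ lie in the same connected component of $\s_{x_s}\cap\OO$.
\item Two steps $m<n$ form a \emph{double step} $(m,n)$ if $(x_{n+1},x_n)$ shadows
$(x_m,x_{m+1})$.
\end{itemize}
The sequence is a \emph{chain} if its steps can be partitioned into simple steps and double
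steps, with no two double steps $(m,n),(p,q)$ such that $m<p<n<q$. We write $x\sim x'$, and say
that $x'$ is \emph{hinged} to $x$, if some chain begins at $x$ and ends at $x'$.
\end{definition}

In~\cite{GhS} it is further required that $t\geq1$ and that the two halves of a double step be
neither adjacent nor simple. We will not need these restrictions: every chain in the sense
of~\cite{GhS} is a chain in the sense above.

For $x=z_J\in\OO$ with $z\in E^J$, let $\sigma(x)$ be the germ of $F^J$ at $z$. When $x$ is
real, this germ does not depend on $J$, by the identity principle, because every $F^J$ equals
$f$ on $\OO\cap\rr$. The next result corresponds to~\cite[Theorem 5.9]{GhS}.

\begin{theorem}\label{thm:hinged}
If $x\sim x'$, then $\sigma(x)=\sigma(x')$.
\end{theorem}

\begin{proof}
First observe that
\begin{equation}\label{eq:shadow}
\text{if $(x',y')$ shadows $(x,y)$ and $\sigma(y)=\sigma(y')$, then $\sigma(x)=\sigma(x')$.}
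\end{equation}
Indeed, with $J,K,\gamma$ as in Definition~\ref{def:hinged}, the function $F^J-F^K$ is
holomorphic on a connected open neighborhood of $\gamma([0,1])$. It vanishes near $\gamma(1)$,
hence also near $\gamma(0)$.

Next, simple steps preserve $\sigma$. For strongly hinged points, this is~\eqref{eq:shadow}
with $y=y'$. In the other case, it holds because $\sigma$ is locally constant on each set
$\s_x\cap\OO$, by property 2 of Theorem~\ref{thm:family}.

We now show that $\sigma(x_0)=\sigma(x_t)$ for every chain, by induction on $t$. The case $t=0$
is trivial. If step $0$ is one of the simple steps of the partition, then $x_1,\ldots,x_t$ is a
shorter chain and $\sigma(x_0)=\sigma(x_1)=\sigma(x_t)$. Otherwise, step $0$ belongs to a double
step $(0,n)$. As no double step crosses it, $x_1,\ldots,x_n$ and $x_{n+1},\ldots,x_t$ are
shorter chains. Thus, $\sigma(x_1)=\sigma(x_n)$ and $\sigma(x_{n+1})=\sigma(x_t)$.
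By~\eqref{eq:shadow}, the first of these equalities gives $\sigma(x_0)=\sigma(x_{n+1})$, which
completes the induction.
\end{proof}

\subsection{Global extension and representation}

\begin{definition}\label{def:hingeddomain}
A speared open set $\OO$ is \emph{hinged} if $x\sim x'$ for all $x,x'\in\OO$ with
$\s_x=\s_{x'}$. A \emph{hinged domain} is a speared domain that is hinged.
\end{definition}

\begin{theorem}[Global extension]\label{thm:global}
Every slice regular function $f$ on a hinged open set $\OO$, in particular on a hinged domain,
has exactly one slice regular extension $\widetilde f$ to $\widetilde\OO$.
\end{theorem}

\begin{proof}
If $z\in E^J\cap E^K$, then $z_J\sim z_K$, so $F^J(z)=F^K(z)$ by Theorem~\ref{thm:hinged}. The
restrictions $F^J|_{E^J}$ therefore define a single function $F$ on
$E:=\bigcup_JE^J=\pi(\OO)$. Since each $E^J$ is relatively open in $\cc^\geqslant$, the function
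$F$ inherits from them the hypotheses of Remark~\ref{rmk:induce}. So $\widetilde f:=\I(F)$ is
slice regular on $\pi^{-1}(E)=\widetilde\OO$. It extends $f$, because
$\widetilde f(z_J)=\phi_J(F^J(z))=f(z_J)$ for all $J\in\s$ and $z\in E^J$.

Any two extensions agree on $\widetilde\OO\cap\rr=\OO\cap\rr$. As $\widetilde\OO$ is speared,
they are equal by point 3 of Lemma~\ref{lem:spear}.
\end{proof}

Repeating the proof of Corollary~\ref{cor:semiglobal} with $F$ in place of $F^{J_0}$, we
obtain the formula of~\cite[Corollary 5.13]{GhS}.

\begin{corollary}[Global representation formula]
If $\OO$ is hinged, then~\eqref{eq:rep} holds for all $z\in\cc^\geqslant$ and $I,J,K\in\s$ with
$J\neq K$ and $z_I,z_J,z_K\in\OO$.
\end{corollary}

\end{document}
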